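\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Photon spheres and perihelion shift in $f(T)$ gravity at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photon sphere and the perihelion shift of power law $f(T)$ gravity are known to first order in the coupling. We study them for the exact static, asymptotically flat vacuum solutions, for every real exponent $p>1$, every coupling and every positive mass. We count the photon spheres completely. There are none, one or two, and the pattern changes at $p=3/2$ and $p=(5+\sqrt5)/4$. We prove that the radius of the outer photon sphere and the shadow radius are strictly monotone in the coupling and obey bounds that do not depend on it. The perihelion shift is strictly monotone at every eccentricity, for periapsis at least $3M$. For $f=T+\frac{\alpha}{2}T^2$ with $\alpha>0$, a photon sphere exists exactly below a critical coupling, which lies between $8.82M^2$ and $8.95M^2$. For integer $p$ we also determine where the perturbation series around Schwarzschild geometry converges.
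\end{abstract}

\maketitle

\section{Introduction}

Horizon scale images of compact objects \cite{EHT} probe circular light orbits, and planetary and stellar orbits probe the advance of the periapsis. To test a theory of gravity with these data, one has to know how its predictions depend on its coupling constants, also where the couplings are not small.

In covariant $f(T)$ gravity \cite{KS} the standard test model is $f=T+\frac{\alpha}{2}T^p$. DeBenedictis and Iliji\'c \cite{DI} found the first order correction to Schwarzschild geometry for $p=2$. Bahamonde, Flathmann and Pfeifer \cite{BFP} treated $p=2,\dots,10$ one by one and obtained, to first order in $\alpha$, the photon sphere and the perihelion shift of nearly circular orbits. Later work added further observables and more general Lagrangians, again perturbatively \cite{BSZ,BP,PS,Ren}.

Less is known beyond perturbation theory. Golovnev and Guzm\'an \cite{GG} derived a relation between the metric functions that is independent of $f$. The exact black holes of \cite{BGGSP} use a different, complex tetrad. For the real tetrad and $p=2$, Mai and L\"u \cite{ML} and DeBenedictis, Iliji\'c and Sossich \cite{DIS} found, by local analysis and numerical integration, singularities in place of a regular horizon; see also \cite{CLL}. It is therefore not clear in advance that a photon sphere survives at finite coupling, that the first order trends persist, or that the perturbation series converges. To our knowledge these questions have remained open.

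We answer them here without solving the field equations in closed form. We reduce the equations to one first order equation and extract the observables from monotone quantities and a phase plane. Several of the results hold for every $f$ whose second derivative has a fixed sign for $T<0$. Two of our tools have precedents in general relativity. Our basic variable is the Brown--York energy \cite{BY} multiplied by $f_T$. Monotone mass functions were used in \cite{Hod,YL} to bound photon spheres and shadows from above by their Schwarzschild values, under energy conditions. We assume no energy condition and obtain bounds on both sides.

Section~\ref{sec:sph} contains the reduction for general $f$, and Sec.~\ref{sec:power} the phase plane of the power law model. Photon spheres, shadows and the perihelion shift are treated in Sec.~\ref{sec:pheno}. In Sec.~\ref{sec:weak} we return to perturbation theory, and Sec.~\ref{sec:concl} collects the results. We use the conventions of \cite{BFP}, with signature $(+,-,-,-)$ and geometric units. A prime denotes $\dd/\dd r$.

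\section{Covariant $f(T)$ gravity in spherical symmetry}\label{sec:sph}

\subsection{Field equations and their reduction}

Let $n^i$ be the unit radial vector of $\mathbb R^3$. We use the tetrad of \cite{BFP},
\begin{equation}
\theta^0=\sqrt A\,\dd t,\qquad \theta^i=\sqrt B\,n^i\dd r+r\,\dd n^i ,
\end{equation}
with vanishing spin connection. The metric is $A\,\dd t^2-B\,\dd r^2-r^2\dd\Omega^2$. Put
\begin{equation}
N=\sqrt A,\qquad \mu=B^{-1/2},\qquad v=rN'/N,\qquad X=-T/2,\qquad F=f_T .
\end{equation}
In this notation the torsion scalar and the three vacuum equations given in Sec.~II\,B of \cite{BFP} read
\begin{align}
r^2X&=(1-\mu)(2\mu v-1+\mu),\label{eq:X}\\
0&=F\big[\mu(1-\mu)(1+v)-r\mu\mu'\big]+r\mu(1-\mu)F'+\tfrac14r^2f,\label{eq:tt}\\
0&=F\big[\mu(1-2\mu)v+\mu(1-\mu)\big]+\tfrac14r^2f,\label{eq:rr}\\
0&=r\mu\big[F(\mu v-1+\mu)\big]'+F(\mu v-1+\mu)^2-\tfrac12r^2f.\label{eq:thth}
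\end{align}

We assume that $f$ is smooth for $T<0$, and that $f\to0$, $f_T\to1$ and $Tf_{TT}\to0$ as $T\to0^-$. Define
\begin{equation}
P=XF+\tfrac14f,\qquad q=\tfrac12XF^2,\qquad \bar F=q/P .
\end{equation}
Then $2P_X=f_T+2Tf_{TT}$ and $q_X=FP_X$. Let $X_*\in(0,\infty]$ be the first zero of $P_X$. On $(0,X_*)$ we have $(\sqrt XF)_X=P_X/\sqrt X>0$, so $F>0$. On this interval we use $P$ as the variable. Since $\dd q/\dd P=F$, the function $\bar F$ is the average of $F$ over $[0,P]$.

Now introduce
\begin{equation}
e=F(1-\mu),\qquad c=F\mu v,\qquad E=re .
\end{equation}
Equation \eqref{eq:X} becomes $2r^2q=e(2c-e)$. With its help \eqref{eq:rr} becomes $c=e+r^2P$. The difference of \eqref{eq:tt} and \eqref{eq:rr} is $re'=-c$. Hence
\begin{equation}\label{eq:master}
E'=-r^2P,\qquad q(P)-eP=\frac{e^2}{2r^2},
\end{equation}
and the metric is recovered from
\begin{equation}\label{eq:metric}
\mu=1-\frac eF,\qquad v=\frac{c}{F-e},\qquad \dd\ln N=-\frac{\dd e}{F-e}.
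\end{equation}
We will use the second equation in \eqref{eq:master} in the forms
\begin{equation}\label{eq:constr}
e^2=2r^2P(\bar F-e),\qquad r^2(F-e)\,\dd P=c\,\dd e-e^2\,\dd\ln r .
\end{equation}
In particular,
\begin{equation}\label{eq:Pprime}
r^3(F-e)P'=-(c^2+e^2).
\end{equation}
Eliminating $f$ from \eqref{eq:thth} by means of \eqref{eq:rr} gives exactly \eqref{eq:Pprime}. So \eqref{eq:master} and \eqref{eq:metric} are equivalent to the full field equations wherever $0<X<X_*$ and $F>e$.

\subsection{Exterior solutions}

We impose $A\to1$, $r(B-1)\to2M$ and $r^2A'\to2M$ at infinity, with $M>0$. In terms of $x=1/r$ and $Y=r^4P$, this means $E\to M$ and $Y\to M^2/2$, and \eqref{eq:master} becomes
\begin{equation}\label{eq:ivp}
\frac{\dd E}{\dd x}=Y,\qquad Y\bar F(x^4Y)=\tfrac12E^2+xEY .
\end{equation}
The $Y$-derivative of the difference of the two sides of the second equation is $F-e$, which equals $1$ at $x=0$. It therefore determines $Y$ locally, continuously in $x$ and continuously differentiably in $E$. The initial value problem $E|_{x=0}=M$ has a unique solution, and this solution is $C^1$ in $M$.

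We continue the solution inwards as long as $F>e$ and $X<X_*$. We call the result the \emph{exterior solution} of mass $M$, and write $(r_*,\infty)$ for its domain. Both $e$ and $P$ are positive and increase strictly inwards. No regular solution with $0<A,B<\infty$ extends it, because $F=e$ means $B=\infty$, and $P'=P_XX'$ cannot vanish by \eqref{eq:Pprime}. All statements below concern exterior solutions.

By \eqref{eq:master} and \eqref{eq:constr}, $r(\partial_ME)'=-v\,\partial_ME$. So $N\partial_ME$ is constant, and its value at infinity is $1$:
\begin{equation}\label{eq:firstlaw}
\partial_ME=\frac1N,\qquad\text{that is,}\qquad \dd M=N\,(\dd E+r^2P\,\dd r).
\end{equation}

\subsection{Monotone quantities}

For a constant $k>0$ let
\begin{equation}
m_k=r\Big(e-\frac{e^2}{2k}\Big),\qquad K=rcN .
\end{equation}
Both tend to $M$ at infinity. Equations \eqref{eq:master}--\eqref{eq:Pprime} give
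\begin{equation}\label{eq:mono}
m_k'=r^2P\Big(\frac{\bar F}{k}-1\Big),\qquad \frac{rK'}{K}=\frac{2r^2P(F-\bar F)}{c(F-e)} .
\end{equation}

We say that $f$ is of \emph{type} $\eps\in\{+1,-1\}$ if $\eps f_{TT}<0$ for $0<X<X_*$. Then $F_P$, $\bar F_P$, $F-\bar F$ and $\bar F-1$ all have the sign $\eps$. Fix $r_0>r_*$ and put $k=F(r_0)$. Integrating \eqref{eq:mono} from infinity yields
\begin{equation}\label{eq:ineq}
\eps(M-m_1)>0,\qquad \eps(M-K)>0,\qquad \eps(m_k-M)>0\quad\text{for } r\ge r_0 .
\end{equation}

Note that $(1-e/k)^2=1-2m_k/(kr)$ for every $k$. If $\eps=-1$, then $e<F<1$ and $r_*\ge2m_1(r_*)>2M$. If $\eps=+1$, then $m_1<M$ forces $e<1-\sqrt{1-2M/r}$ for $r\ge2M$. In that case $X_*=\infty$, and \eqref{eq:constr} bounds $P$ at every $r>2M$, so $r_*\le2M$.

Finally we replace $F$ by $1$ or by $k$ in $\ln N=-\int_0^e\dd e/(F-e)$. The second replacement is allowed because $e\le e(r_0)<k$ for $r\ge r_0$. Together with \eqref{eq:ineq} this places $A$ between two Schwarzschild functions:
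\begin{equation}\label{eq:sandwich}
\eps\Big(A-1+\frac{2M}{r}\Big)>0\quad (r>2M),\qquad
\eps\Big(A-1+\frac{2M}{kr}\Big)<0\quad (r\ge r_0).
\end{equation}

\section{Power law $f(T)$ gravity at finite coupling}\label{sec:power}

For real $p>1$ and $\lambda\neq0$ we consider
\begin{equation}\label{eq:model}
f(T)=T-2\lambda\,(-T/2)^p .
\end{equation}
For integer $p$ this is $T+\frac\alpha2T^p$ with $\lambda=-(-2)^{p-2}\alpha$. The model is of type $\eps=\operatorname{sgn}\lambda$. By scaling and uniqueness, dimensionless quantities depend only on $r/M$ and $\hat\lambda=\lambda M^{2-2p}$.

Put $s=\ln P$ and $\sigma=F/\bar F-1$. With $y=\lambda X^{p-1}$ we have $F=1+py$, $2P=X[1+(2p-1)y]$ and $\sigma=(p-1)y/F$. It follows that
\begin{equation}\label{eq:sigma}
\frac1F=1-\frac{p\sigma}{p-1},\qquad
\frac{\dd\ln F}{\dd s}=\frac{p\sigma(1+\sigma)}{1+2p\sigma},\qquad
\frac{\dd\sigma}{\dd s}=\frac{\sigma(1+\sigma)(p-1-p\sigma)}{1+2p\sigma},
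\end{equation}
and that $2P_X=F(1+2p\sigma)$. As $s$ runs over its range $(-\infty,s_*)$, the function $\sigma$ behaves as follows.
\begin{itemize}
\item For $\lambda>0$ we have $s_*=\infty$, and $\sigma$ increases from $0$ to $1-1/p$.
\item For $\lambda<0$ we have $s_*<\infty$, and $\sigma$ decreases from $0$ to $-1/(2p)$.
\end{itemize}

As second variable we take $w=1+2r^2P/e>1$, and we abbreviate
\begin{equation}
h=1+\sigma w,\qquad D=w^2+2w+5 .
\end{equation}
Then $c=e(w+1)/2$, and \eqref{eq:metric} and \eqref{eq:constr} give
\begin{equation}\label{eq:dict}
e=\bar F\,\frac{w-1}{w},\qquad r^2X=\frac{(w-1)^2}{(1+\sigma)^2w},\qquad
\mu=\frac{h}{(1+\sigma)w},\qquad v=\frac{w^2-1}{2h}.
\end{equation}
Equation \eqref{eq:Pprime} becomes $rs'=-D/(2h)$. Since $r[\ln(w-1)]'=2+rs'+c/e$, we obtain
\begin{equation}\label{eq:flow}
\frac{\dd w}{\dd s}=\frac{w(w-1)}{D}\big[1+w-\sigma(5+w)\big],\qquad
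\frac{\dd\ln E}{\dd s}=\frac{h(w-1)}{D}.
\end{equation}

Exterior solutions are orbits of the first equation in the region
\begin{equation}
\mathcal U=\{(s,w):\ s<s_*,\ w>1,\ h>0\}.
\end{equation}
Conversely, every point of $\mathcal U$ lies on an exterior solution, as we now show. The right hand side grows at most linearly in $w$ and vanishes at $w=1$. So the orbit through the point exists for all $s<s_*$ and keeps $w>1$. Towards smaller $s$ it also keeps $h>0$. This is trivial for $\lambda>0$, and for $\lambda<0$ it follows from $\dd h/\dd s<0$. As $s\to-\infty$ we have $\sigma\to0$, so $\dd\ln(w-1)/\dd s$ is eventually bounded below by a positive constant, and $w\to1$ exponentially. Consequently $r\to\infty$, $E$ tends to some $M\in(0,\infty)$, and $Y=E^2w/(2\bar F)\to M^2/2$. These are the required boundary conditions.

The mass is thus a $C^1$ function $M(s,w)$ on $\mathcal U$, whose level sets are the exterior solutions. At fixed $s$, both $r$ and $e$ increase with $w$ by \eqref{eq:dict}. Hence \eqref{eq:firstlaw} gives
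\begin{equation}\label{eq:Mw}
\partial_wM>0 .
\end{equation}

\section{Particle motion phenomenology}\label{sec:pheno}

Test particles and light follow the geodesics of the metric. A photon sphere is a critical point of $A/r^2$, that is, a radius at which $v=1$. We call it unstable if $v'<0$, stable if $v'>0$ and degenerate if $v'=0$. We write $r_\ph$ for the radius of the outermost one. Its critical impact parameter $b=r_\ph/N(r_\ph)$ is the shadow radius, provided that light which crosses this sphere is absorbed.

\subsection{Size of the photon sphere and of the shadow}

Let $f$ be of type $\eps$, suppose that a photon sphere exists, and put $k=F(r_\ph)$. The condition $v=1$ is $c=F-e$, or
\begin{equation}
G:=2e+r^2P-F=0 .
\end{equation}
At $r_\ph$ we therefore have $k-2e>0$ and, by \eqref{eq:constr}, $(k-2e)(\bar F-e)=e^2/2$. We insert this in the identity $(j-2e)(j-e)-e^2/2=j(j-3m_j/r)$ for $j=k$ and $j=1$, and find
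\begin{equation}\label{eq:twoid}
k\Big(k-\frac{3m_k}{r}\Big)=(k-2e)(k-\bar F),\qquad
1-\frac{3m_1}{r}=(1-k)(1-e)+(k-2e)(1-\bar F).
\end{equation}
The first expression has the sign $\eps$. The second has the sign $-\eps$ if $e<1$. With \eqref{eq:ineq} we get $\eps(r_\ph-3M/k)>0$ and $\eps(3M-r_\ph)>0$. The last inequality also holds if $e\ge1$, since then $\eps=+1$ and $r_\ph<2M$.

For the shadow we use $b^{-2}=\max_{r\ge r_\ph}A/r^2$. Let $M_-<M_+$ be the two numbers $M$ and $M/k$. The upper bound on $A$ in \eqref{eq:sandwich} gives $b^{-2}<1/(27M_-^2)$. The lower bound, evaluated at $r=3M_+>r_\ph$, gives $b^{-2}>1/(27M_+^2)$.

Next we vary the mass, assuming that the photon sphere is unstable. Put $\tau=1-F_P/r^2$. At $G=0$, Eqs.~\eqref{eq:constr}, \eqref{eq:Pprime} and \eqref{eq:firstlaw} give
\begin{equation}
rG'=-2e-\tau\,\frac{c^2+e^2}{c},\qquad \partial_MG=\frac{2+\tau}{rN}.
\end{equation}
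Instability means $G'<0$. Hence $\tau>-2ec/(c^2+e^2)\ge-1$, and $r_\ph$ is an increasing $C^1$ function of $M$. At $G=0$ we also have $2c^2-2ec-e^2=2r^2P(F-\bar F)$, so
\begin{equation}\label{eq:drdM}
0<\frac{\dd\ln M}{\dd\ln r_\ph}=\frac KM\left[1-\frac{2r^2P(F-\bar F)+e^2F_P/r^2}{(2+\tau)c^2}\right].
\end{equation}
Both factors are smaller than $1$ for $\eps=+1$, and both are larger than $1$ for $\eps=-1$.

Since $b$ is a stationary value of $r/N$, we may compute $\dd b/\dd M$ at fixed $e$. At fixed $e$, Eqs.~\eqref{eq:firstlaw} and \eqref{eq:constr} give $\partial_M\ln r=1/K$ and $r^2(F-e)\partial_MP=-e^2/K$. Therefore
\begin{equation}\label{eq:dbdM}
\frac{\dd\ln b}{\dd\ln M}-1=\Big(\frac MK-1\Big)+\int_0^{e(r_\ph)}\frac{MF_P\,e^2}{r^2K(F-e)^3}\,\dd e .
\end{equation}
Differentiation under the integral is allowed, because $e^2/r^2<2q$ and $qF_P\to0$ as $P\to0$. Both terms on the right have the sign $\eps$. We have proved the following.

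\medskip\noindent\textbf{Result 1.} \emph{Let $f$ be of type $\eps$, and let $k$ be the value of $f_T$ on the outermost photon sphere. Then $r_\ph/(3M)$ and $b/(3\sqrt3M)$ lie strictly between $1$ and $1/k$. If this photon sphere is unstable, the $M$-derivatives of both ratios have the sign $\eps$.}

\subsection{Number of photon spheres}

We now specialize to the model \eqref{eq:model}. By \eqref{eq:dict},
\begin{equation}
v-1=\frac wh\,\big[S(w)-\sigma\big],\qquad S(w)=\frac{w^2-3}{2w}.
\end{equation}
The photon spheres of all masses thus form the single curve $\Gamma$ given by $w=w_\Gamma(s):=\sigma+\sqrt{\sigma^2+3}$. It lies in $\mathcal U$, because $w_\Gamma>1$ and $h=(w_\Gamma^2-1)/2$ on it. The photon spheres of mass $M$ correspond one to one to the solutions $s$ of
\begin{equation}
\mathcal M(s):=M\big(s,w_\Gamma(s)\big)=M .
\end{equation}
It remains to find the shape of the graph of $\mathcal M$.

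On $\Gamma$ we have
\begin{equation}
1+\sigma=\frac{(w+3)(w-1)}{2w},\qquad 1+w-\sigma(5+w)=\frac{(w+3)(5-w^2)}{2w}.
\end{equation}
So along an orbit, at a point of $\Gamma$, Eq.~\eqref{eq:flow} gives $\dd S/\dd s=(1+\sigma)J$, where
\begin{equation}
J=\frac{(w^2+3)(5-w^2)}{2wD},\qquad J+\sigma=\frac{2w(1+\sigma)}{D}.
\end{equation}
We subtract $\dd\sigma/\dd s$ as given in \eqref{eq:sigma}. The difference is $\frac{1+\sigma}{1+2p\sigma}\,[J+\sigma-p\sigma(1-\sigma-2J)]$, and it factorizes:
\begin{equation}\label{eq:cross}
\frac{\dd(S-\sigma)}{\dd s}=\frac{2w(1+\sigma)^2}{(1+2p\sigma)D}\,\big[1-pL(w)\big],\qquad
L(w)=\frac{(w^2-3)(w^2-2w+5)}{4w^2}.
\end{equation}
Since $s$ increases inwards, a photon sphere is unstable if $pL<1$ and stable if $pL>1$. Moreover, $M$ is constant on orbits, so
\[
\frac{\dd\mathcal M}{\dd s}=\partial_wM\,\Big(\frac{\dd w_\Gamma}{\dd s}-\frac{\dd w}{\dd s}\Big).
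\]
By \eqref{eq:Mw}, \eqref{eq:cross} and $\dd S/\dd w>0$, this derivative has the sign of $pL-1$. As $s\to-\infty$ on $\Gamma$, we have $r\to\infty$, $F\to1$ and $e\to1-1/\sqrt3$. Hence $\mathcal M\to\infty$ by \eqref{eq:ineq}.

For $\lambda<0$ we have $w_\Gamma<\sqrt3$, so $L<0$ and $\mathcal M$ decreases strictly. As $s\to s_*$, both $r$ and $e$ have positive limits. By \eqref{eq:ineq} with $r_0=r$ we have $\mathcal M>re(1+\mu)/2$. So $\mathcal M$ has a positive limit.

For $\lambda>0$, the function $w_\Gamma$ increases from $\sqrt3$ to the value $w_\infty$ with $S(w_\infty)=1-1/p$. For $w>\sqrt3$, the function $L=\frac14(1-3/w^2)\,[(w-1)^2+4]$ increases strictly from zero. So $pL-1$ changes sign at most once, and it does so exactly if $L(w_\infty)+S(w_\infty)>1$. Because $L(\sqrt5)+S(\sqrt5)=1$, this condition is $w_\infty>\sqrt5$, or equivalently
\begin{equation}
p>p_*:=\frac{5+\sqrt5}{4}\approx1.809 .
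\end{equation}
Thus $\mathcal M$ decreases strictly for $p\le p_*$. For $p>p_*$ it decreases to a positive minimum and then increases. Three observations determine the nature of its limit $\mathcal M(\infty)$.
\begin{itemize}
\item The limit is finite. Choose $W>w_\infty$ with $1+W>(1-1/p)(5+W)$. By \eqref{eq:flow}, the orbit through any point $(s_0,W)$ stays above $W$ for $s>s_0$. By \eqref{eq:Mw}, $\mathcal M(s)<M(s_0,W)$ for these $s$.
\item The limit is positive if $p>3/2$. In this case $\sigma(s_0)>1/3$ for some $s_0$, and we can choose $W\in(1,\sqrt3)$ with $1+W<\sigma(s_0)(5+W)$. The orbit through $(s_0,W)$ stays below $W$ for $s>s_0$. So $\mathcal M(s)>M(s_0,W)>0$ for these $s$.
\item The limit is zero if $p\le3/2$. In this case $\sigma<1/3$, so $\dd w/\dd s>2w(w-1)^2/(3D)$. On every orbit $w$ increases from $1$ to $\infty$ and therefore crosses $\Gamma$. So $\mathcal M$ takes every positive value.
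\end{itemize}
This gives the complete count.

\medskip\noindent\textbf{Result 2.} \emph{The exterior solution of mass $M$ of the model \eqref{eq:model} has exactly the following photon spheres.}
\begin{center}
\begin{tabular}{lll}
\hline
parameters & mass & photon spheres\\
\hline
$\lambda<0$, $p>1$ & $M\le M_c$ & none\\
 & $M>M_c$ & one, unstable\\
\hline
$\lambda>0$, $1<p\le3/2$ & all $M$ & one, unstable\\
\hline
$\lambda>0$, $3/2<p\le p_*$\quad & $M\le M_c$ & none\\
 & $M>M_c$ & one, unstable\\
\hline
$\lambda>0$, $p>p_*$ & $M<M_c$ & none\\
 & $M=M_c$ & one, degenerate\\
 & $M_c<M<M_s$\quad & two, the outer unstable and the inner stable\\
 & $M\ge M_s$ & one, unstable\\
\hline
\end{tabular}
\end{center}
\emph{The thresholds $M_c=\inf\mathcal M$ and $M_s=\mathcal M(\infty)$ are finite positive multiples of $|\lambda|^{1/(2p-2)}$ wherever they occur in the table. In the last case $M_c<M_s$.}
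\medskip

We can now remove $k$ from Result 1. For $\lambda<0$ we have $p\sigma>-1/2$. For $\lambda>0$ the outermost photon sphere has $pL\le1$ and $w<\sqrt5$, and so
\[
L=\sigma\,\frac{w^2-2w+5}{2w}>(\sqrt5-1)\,\sigma .
\]
Hence $p\sigma<(1+\sqrt5)/4$. The first equation in \eqref{eq:sigma} turns these into bounds on $1/k$, and scaling turns monotonicity in $M$ into monotonicity in $\lambda$.

\medskip\noindent\textbf{Result 3.} \emph{At fixed $M$, both $r_\ph$ and $b$ decrease strictly with $\lambda$ on the whole interval on which a photon sphere exists. On this interval}
\begin{equation}\label{eq:window}
1-\frac{1+\sqrt5}{4(p-1)}\ <\ \frac{r_\ph}{3M},\ \frac{b}{3\sqrt3M}\ <\ 1+\frac1{2(p-1)} .
\end{equation}
The lower bound is informative for $p>p_*$, which includes every integer $p\ge2$.

\subsection{The quadratic model}

For $f=T+\frac\alpha2T^2$ with $\alpha=-\lambda>0$, the threshold can be located closely. On $\Gamma$ we have $r^2X=4w/(w+3)^2$, so $r$ decreases along $\Gamma$. At its end point $\sigma=-1/4$, and
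\begin{equation}
\alpha X=\tfrac16,\quad F=\tfrac23,\quad \bar F=\tfrac89,\quad w=\tfrac32,\quad e=\tfrac8{27},\quad r^2P=\tfrac2{27},\quad r=\tfrac43\sqrt\alpha .
\end{equation}

Along every exterior solution $r^4P$ decreases outwards, because $D/(2h)>4$. The ratio
\[
\frac{P-q}{P^2}=\frac{2\alpha(1-4\alpha X)}{(1-3\alpha X)^2}
\]
increases with $X$ for $\alpha X<1/6$. So $r^8(P-q)$ decreases outwards, and \eqref{eq:mono} gives $0<m_1-M\le r^3(P-q)/5$. Passing to the end point of $\Gamma$, we obtain
\begin{equation}\label{eq:Mc}
\frac{914}{3645}=\frac{184}{729}-\frac{2}{1215}\ \le\ \frac{M_c}{\frac43\sqrt\alpha}\ \le\ \frac{184}{729}.
\end{equation}

The shadow is estimated in the same way. The function $1-F=2\alpha X$ is convex in $P$, and $\dd\ln P/\dd\ln e=D/[h(w+1)]\ge4$. So $(1-F)/e^4$ increases inwards, while $F-e$ and $1-e$ decrease inwards. Hence
\begin{equation}
\ln\frac{1-e}{N}=\int_0^e\frac{(1-F)\,\dd e}{(F-e)(1-e)}\le\frac{(1-F)\,e}{5(F-e)(1-e)} .
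\end{equation}
At the end point the right hand side equals $36/475$. By Result 3, $r_\ph/M$ and $b/M$ approach their suprema there. These are at most $\frac{3645}{914}$ and $\frac{3645}{914}\cdot\frac{27}{19}\exp\frac{36}{475}$, respectively.

\medskip\noindent\textbf{Result 4.} \emph{For $f=T+\frac\alpha2T^2$ with $\alpha>0$, a photon sphere exists if and only if $\alpha<\alpha_c$, where $8.82M^2<\alpha_c<8.95M^2$. In that case}
\begin{equation}
3M<r_\ph<3.99M,\qquad 3\sqrt3M<b<6.12M,\qquad r_\ph>\tfrac43\sqrt\alpha ,
\end{equation}
\emph{and the constant $4/3$ is optimal.}

\subsection{Perihelion shift}

Let $x=1/r$ and $U=1/A$. A timelike equatorial geodesic satisfies
\[
B\Big(\frac{\dd x}{\dd\phi}\Big)^2=R(x):=a_1U-a_2-x^2
\]
with positive constants $a_1$ and $a_2$. For a bound orbit, $R$ is positive between two simple zeros $x_1<x_2$, the inverse apsides. Eliminating the constants gives
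\begin{equation}\label{eq:shift}
\Delta\phi=2\int_{x_1}^{x_2}\sqrt{\frac BR}\,\dd x-2\pi,\qquad
R=(x_2^2-x_1^2)\,\frac{U(x)-U(x_1)}{U(x_2)-U(x_1)}-(x^2-x_1^2).
\end{equation}
Since $U_x=2K/[N^3(F-e)]>0$, we can define
\begin{equation}\label{eq:Theta}
\Theta:=\frac{xU_{xx}}{U_x}=4v-\frac{rK'}{K}+\frac{rF'}{F-e}.
\end{equation}
At a circular orbit $R_{xx}=-2(1-\Theta)$. Such an orbit is linearly stable when $\Theta<1$, and nearly circular orbits then have
\begin{equation}\label{eq:circ}
\Delta\phi=2\pi\Big(\sqrt{B/(1-\Theta)}-1\Big).
\end{equation}

Suppose that two metrics admit bound orbits with the same apsides, and that $B$ and $\Theta$ are strictly larger for the first one on $[x_1,x_2]$. The ratio of the first $U_x$ to the second then increases, so the first $U$ is a strictly convex function of the second. By \eqref{eq:shift}, the first metric has the smaller $R$ and hence the larger $\Delta\phi$. It therefore suffices to compare $B$ and $\Theta$ pointwise.

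We first compare a model of type $\eps$ with the Schwarzschild metric of the same mass, denoted by a subscript S. We have $\eps K'>0$ and $\eps F'<0$, so $\eps(\Theta-4v)<0$, whereas $\Theta_{\rm S}=4v_{\rm S}$. From \eqref{eq:ineq} we get $\eps(e-e_{\rm S})<0$ for $r>2M$. Both
\[
B=\Big(1-\frac eF\Big)^{-2}\qquad\text{and}\qquad v=\frac1{F-e}\Big(e+\frac{e^2}{2(\bar F-e)}\Big)
\]
increase with $e$ and do not increase with $F$ or $\bar F$. So $\eps(B-B_{\rm S})<0$ and $\eps(\Theta-\Theta_{\rm S})<0$. It follows that
\begin{equation}\label{eq:sign}
\eps\,(\Delta\phi-\Delta\phi_{\rm S})<0 .
\end{equation}

Next we vary $\lambda\ne0$ in the model \eqref{eq:model}, at fixed $M$ and fixed $r\ge3M$. On dimensionless quantities the operator $\delta=r\partial_r+M\partial_M$ equals $-(2p-2)\lambda\partial_\lambda$. From \eqref{eq:constr} and \eqref{eq:firstlaw},
\begin{equation}
\delta e=c\Big(\frac MK-1\Big),\qquad r^2(F-e)\,\delta P=c^2\frac MK-c^2-e^2 .
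\end{equation}
Thus $\delta e$ has the sign $\eps$. We claim that $\delta P<0$. For $\lambda<0$ this follows from $K>M$. For $\lambda>0$ we use $M<E$, and $N>1/\sqrt3$ from \eqref{eq:sandwich}. They give $c^2M/K<ce/N<2ce\le c^2+e^2$, which proves the claim. So $\delta\sigma$ and $\delta\bar F$ have the sign $-\eps$. With $1-1/w=e/\bar F$ we conclude that
\begin{equation}\label{eq:dlambda}
\partial_\lambda\sigma>0,\qquad \partial_\lambda w<0 .
\end{equation}

By \eqref{eq:dict}, $B$ increases with $w$ and decreases with $\sigma$. We show that $\Theta$ does the same. Inserting \eqref{eq:mono}, \eqref{eq:sigma} and \eqref{eq:dict} in \eqref{eq:Theta} gives
\begin{equation}\label{eq:Thetaw}
\Theta=\frac{2(w^2-1)}{h}-\frac{2\sigma w}{h}\,\frac{w-1}{w+1}-\frac{\eta}{4}\,\rho^2wD,\qquad
\eta=\frac{2p\sigma}{1+2p\sigma},\quad \rho=\frac{1+\sigma}{h}.
\end{equation}
For $\lambda<0$, the quantities $1/h$, $\rho$ and $-\eta$ are positive and nondecreasing in $w$ and in $-\sigma$. So each of the three terms increases with $w$ and with $-\sigma$.

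For $\lambda>0$, the quantities $\sigma$, $\eta$ and $\rho$ lie in $(0,1)$. Also $1<w<\sqrt3$, because $1-1/w<e<1-1/\sqrt3$. Dropping the negative term that contains $\dd\eta/\dd\sigma$, and using $\eta\rho<1$, we get
\begin{equation}
h^2\partial_\sigma\Theta\le-w(w-1)\Big[2(w+1)+\frac2{w+1}-\frac D2\Big]
=-w(w-1)\Big[\frac2{w+1}-\frac{(w-1)^2}{2}\Big]<0 .
\end{equation}
For the other derivative put $n=3w^2+4w+5-\sigma w(5-w^2)>0$. Then
\begin{align}
4h^2\partial_w\Theta&=16w+8\sigma(w^2+1)-8\sigma\frac{w-1}{w+1}-\frac{16w\,\sigma h}{(w+1)^2}-\eta\rho(1+\sigma)n\nonumber\\
&\ge16w+8\sigma(w^2+1)-\tfrac83\sigma-4\sigma h-(1+\sigma)n\nonumber\\
&=(12w-3w^2-5)+\sigma\big(5w^2+w-w^3-\tfrac{11}3\big)-\sigma^2(w^3-w)\nonumber\\
&\ge4+\sigma\big[w^2(5-2w)+2w-\tfrac{11}3\big]>0 .
\end{align}
With \eqref{eq:dlambda}, both $B$ and $\Theta$ decrease strictly with $\lambda$ on either side of $\lambda=0$. Inequality \eqref{eq:sign} connects the two sides.

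\medskip\noindent\textbf{Result 5.} \emph{Fix the mass and the two apsides, with arbitrary eccentricity. For every $f$ of type $\eps$, inequality \eqref{eq:sign} holds whenever the bound orbit exists in both geometries. For the model \eqref{eq:model} and periapsis at least $3M$, the shift $\Delta\phi$ decreases strictly with $\lambda$ on every interval of couplings throughout which the orbit exists.}

\section{Relation to weak $f(T)$ gravity}\label{sec:weak}

\subsection{Convergence of the perturbation series}

Let $p\ge2$ be an integer and put $\gamma=-\lambda$. The system \eqref{eq:ivp} is then analytic, so the solution has a Taylor series in $x$ and $\gamma$. We call such a series \emph{positive} if all of its coefficients are nonnegative.

The function $\beta=1/F$ satisfies $\beta=1+p\gamma(2q)^{p-1}\beta^{2p-1}$. By iteration, $\beta$ is a positive series in $\gamma q^{p-1}$. The same then holds for
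\[
\ln\beta=-\ln\big[1-p\gamma(2q)^{p-1}\beta^{2p-2}\big],\qquad \frac1{\bar F}=\frac1q\int_0^q\beta\,\dd q,\qquad \beta-\frac1{\bar F}.
\]
With $q=x^4Z$, the system \eqref{eq:ivp} reads
\begin{equation}
E=M+\int_0^xY\,\dd x,\qquad Z=\tfrac12E^2+xEY,\qquad Y=Z/\bar F .
\end{equation}
It determines each order in $x$ from the lower orders, using only sums and products with nonnegative coefficients. So $E$, $Y$ and $Z$ are positive. Since $e=xE$, the following are positive as well:
\begin{gather}
\sqrt B=\frac1{1-e\beta},\qquad v=(e+x^2Y)\beta\sqrt B,\qquad -\ln A=2\int_0^x\frac{v}{x}\,\dd x,\nonumber\\
-\frac{rK'}{K}=\frac{e\,(\beta-1/\bar F)\sqrt B}{1-e/(2\bar F)},\qquad
\frac{rF'}{F-e}=\sqrt B\;x\,\partial_x\ln\beta .\label{eq:pos}
\end{gather}
Hence $\Theta$ and the shift \eqref{eq:circ} are positive series too.

We use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with nonnegative coefficients and finite radius of convergence $x_0>0$ is singular at $x=x_0$. For $\gamma>0$ the solution is real analytic on $0\le x<1/r_*(\gamma)$, so the series in \eqref{eq:pos} converge on this whole interval. By positivity we may rearrange them in powers of $\gamma$, and we may replace $\gamma$ by $-\gamma$. After this replacement the sums still equal the exact solution, which is analytic for $r>2M$, by the identity theorem. The series for $A$ is majorized by the one for $\exp(-\ln A)$.

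This domain cannot be enlarged. For $\gamma>0$, as $r\to r_*$, either $F-e\to0$ or $X\to X_*$. In the first case $B\to\infty$. If only the second occurs, then $F'=F_PP'$ is unbounded by \eqref{eq:Pprime} and \eqref{eq:sigma}, and so is $B'$. In both cases $B$ is not analytic at $r_*$.

Now write $B=\sum_jB_j(r)\gamma^j$. Each $B_j$ is analytic for $r>2M$, so it equals its positive series in $x$ there. This series is $O(x^j)$, which gives $B_j(r_2)\le(r_1/r_2)^jB_j(r_1)$ for $r_2>r_1$. Convergence at $r_1$, for either sign of the coupling, would therefore imply absolute convergence of the double series for all $r>r_1$. For $r_1<r_*(|\gamma|)$ this contradicts the singularity just found.

\medskip\noindent\textbf{Result 6.} \emph{Let $p\ge2$ be an integer, and let $r_*>2M$ be the inner radius of the exterior solution with coupling $-|\lambda|$. For either sign of $\lambda$, the perturbation series of $A$ and $B$ converge to the exact metric for $r>r_*$, and the series of $B$ diverges for $2M<r<r_*$. For $\lambda<0$, the series of the shift \eqref{eq:circ} converges at every linearly stable circular orbit, and each of its truncations is a lower bound.}
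\medskip

The last statement follows by substituting the positive series $\Theta$, whose sum is less than $1$, into $(1-\Theta)^{-1/2}$. Keeping the terms of order $\gamma^0$ and the leading term of $x\,\partial_x\ln\beta$, we find for $(-1)^p\alpha>0$ that
\begin{equation}\label{eq:lower}
\Delta\phi\ \ge\ 2\pi\Big[\Big(1-\frac{6M}r\Big)^{-1/2}-1\Big]+\pi\,p(p-1)(-2)^p\alpha\Big(\frac M{r^2}\Big)^{2p-2}.
\end{equation}
The coefficients $p(p-1)(-2)^p=8,-48,192,\dots,92160$ are the nine values found in \cite{BFP}. For this sign of the coupling, the approximation obtained there is thus a lower bound for the exact shift.

\subsection{First order for arbitrary exponent}

To compare with earlier work, we expand to first order in $\lambda$ for real $p>1$. Put $\mu_0=\sqrt{1-2M/r}$ and $X_0=(1-\mu_0)^2/(r^2\mu_0)$. Since $\bar F=1+\lambda X^{p-1}+O(\lambda^2)$, Eq.~\eqref{eq:mono} gives $m_1=M-\lambda\mathcal I+O(\lambda^2)$, where
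\begin{equation}
\mathcal I=\frac12\int_r^\infty r^2X_0^p\,\dd r=(2M)^{3-2p}I_p(\mu_0),\qquad
I_p(\mu_0)=\int_{\mu_0}^1\frac{(1-u)^{4p-4}(1+u)^{2p-4}}{u^{p-1}}\,\dd u .
\end{equation}
Equation \eqref{eq:firstlaw} implies $A=(1-2m_1/r)/(\partial_Mm_1)^2$. Up to $O(\lambda^2)$, therefore,
\begin{equation}
A=\mu_0^2+2\lambda\Big(\frac{\mathcal I}r+\mu_0^2\,\partial_M\mathcal I\Big),\qquad
\mu=\mu_0+\lambda\Big(\frac{\mathcal I}{r\mu_0}+p(1-\mu_0)X_0^{p-1}\Big).
\end{equation}
Homogeneity gives $M\partial_M\mathcal I=(3-2p)\mathcal I+r^3X_0^p/2$. Let $\xi=(4\sqrt3-6)/27$, the value of $M^2X_0$ at $r=3M$. The second identity in \eqref{eq:twoid} and the value of $A$ at $r=3M$ then yield
\begin{align}
\frac{r_\ph}{3M}&=1-\hat\lambda\Big[\Big(\frac{p+2}{\sqrt3}-1\Big)\xi^{p-1}+2^{3-2p}I_p(1/\sqrt3)\Big]+O(\hat\lambda^2),\\
\frac{b}{3\sqrt3M}&=1-\hat\lambda\Big[\frac{27}2\,\xi^p-(p-2)\,2^{4-2p}I_p(1/\sqrt3)\Big]+O(\hat\lambda^2).
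\end{align}
For $p=2$ the displacement of the photon sphere is $(27\ln3+32\sqrt3-80)\,\alpha/(36M)\approx0.1413\,\alpha/M$. This agrees with Eq.~(3.4) of \cite{PS}. The number listed in \cite{BFP} has the same digits but is smaller by a factor of ten.

\section{Conclusion}\label{sec:concl}

We have extended the first order analysis of the photon sphere and the perihelion shift in power law $f(T)$ gravity to the exact solutions. The main findings are the following.
\begin{itemize}
\item The number and stability of the photon spheres are classified for all real $p>1$, all couplings and all positive masses (Result 2). For every integer $p\ge2$, sufficiently small masses have none. For $\lambda>0$ and $p>(5+\sqrt5)/4$, a stable photon sphere occurs in a finite mass window. Neither effect is visible at first order.
\item The photon sphere radius and the shadow radius are strictly monotone in the coupling and satisfy the bounds \eqref{eq:window}. In the quadratic model with $\alpha>0$, the photon sphere disappears at $\alpha\approx8.9M^2$, and the shadow radius never exceeds its Schwarzschild value by as much as $18\%$ (Results 1, 3 and 4).
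\item The perihelion shift is strictly monotone in the coupling at every eccentricity, for periapsis at least $3M$ (Result 5).
\item For integer $p$, the perturbation series of the metric converges outside the inner radius of the solution with coupling $-|\lambda|$ and fails to converge inside it (Result 6).
\end{itemize}

These results concern the real tetrad of \cite{BFP}, in the static region that is connected to infinity and covered by the area radius. They do not assert that the solutions are black holes or that they are dynamically stable. The thresholds $M_c$ and $M_s$ are characterized exactly through the function $\mathcal M$, but we have not expressed them in closed form.

\end{document}
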